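\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title[The critical moment of the lattice point discrepancy]{The critical moment of the discrepancy for random shifts of the lattice $\bZ^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

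\begin{document}
\maketitle

\begin{abstract}
The number of points of a randomly shifted copy of $\bZ^d$ in a dilate $RK$ of a smooth convex body fluctuates on the scale $R^{(d-1)/2}$. The normalized moments of order below $p=2d/(d-1)$ are bounded, while the moment of order $p$ was only known to be $O(\log R)$. We settle the question of whether this logarithm is needed. No smooth body attains it, yet it cannot be replaced by any fixed function which is $o(\log R)$, and we find the exact extremal order in a scale of smoothness classes. For balls and analytic bodies we replace it by $(\log R)^{2/3}$. The slowest possible growth is $\log\log R$ when $d\not\equiv1\pmod 4$, whereas for $d\equiv 1\pmod 4$ some bodies have a bounded critical moment.
\end{abstract}

\section{Introduction and the main results}

Let $d\ge2$. By a \emph{smooth convex body} we mean a compact convex set $K\subset\bR^d$ whose boundary is a $C^\infty$ hypersurface of positive Gaussian curvature. The \emph{discrepancy} of the shifted lattice $\bZ^d+x$ in $RK$ is
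\[
D_R(x)=\#\big((\bZ^d+x)\cap RK\big)-R^d\vol(K).
\]
We regard it as a random variable, with $x$ uniformly distributed on $\bT^d=\bR^d/\bZ^d$.

It is convenient to describe $K$ by its support function $H(\xi)=\max_{y\in K}\inner{y}{\xi}$. This function is positively homogeneous of degree one and smooth away from the origin, and its Hessian at $\xi$ is positive definite on $\xi^\perp$. Every function with these properties is the support function of a smooth convex body \cite[Section~2.5]{schneider}. We measure smoothness by
\[
[H]_l=\sup_{|\xi|=|u|=1}|\partial_u^lH(\xi)|,\qquad l\ge1 .
\]
The notation $X\lesssim Y$ stands for $X\le CY$, where $C$ may depend on $K$ and on the smoothness class under consideration, and $X\asymp Y$ means $X\lesssim Y\lesssim X$.

\subsection{The critical moment}
Kendall \cite{kendall} observed that Parseval's identity gives $\|D_R\|_2\lesssim R^{(d-1)/2}$. The same bound holds in $L^q$ for every $q$ smaller than the \emph{critical exponent}
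\[
p=\frac{2d}{d-1}.
\]
Our subject is the normalized moment at this exponent,
\[
M_K(R)=\int_{\bT^d}\Big|\frac{D_R(x)}{R^{(d-1)/2}}\Big|^p\,{\rm d}x=R^{-d}\int_{\bT^d}|D_R(x)|^p\,{\rm d}x .
\]
In the plane, where $p=4$, Huxley \cite{huxley} proved that
\begin{equation}\label{eq:huxley}
M_K(R)\lesssim\log R .
\end{equation}
Brandolini, Colzani, Gigante and Travaglini \cite{bcgt} extended this to all dimensions, and showed that the logarithm disappears if $L^p$ is replaced by weak $L^p$. This leaves the question of whether the logarithm in \eqref{eq:huxley} can be removed, or at least reduced. To our knowledge, \eqref{eq:huxley} has not been improved even for the disc.

\subsection{Balls and analytic bodies}
Our first result improves \eqref{eq:huxley} by a power of the logarithm. It applies to balls, to bodies with real analytic boundary, and to bodies whose support function lies in a Gevrey class.

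\begin{theorem}\label{thm:analytic}
Let $K$ be a smooth convex body such that $[H]_l\le C_0^l e^{l^3}$ for some $C_0$ and all $l\ge1$. Then for all $R\ge3$,
\[
M_K(R)\lesssim(\log R)^{2/3}.
\]
More generally, there are $\eta_0,C>0$, depending only on $d$, such that for $p\le q\le p+\eta_0$,
\[
\int_{\bT^d}\Big|\frac{D_R(x)}{R^{(d-1)/2}}\Big|^q\,{\rm d}x\lesssim R^{C(q-p)^{3/2}}(\log R)^{2/3}.
\]
\end{theorem}

By comparison, interpolating \eqref{eq:huxley} with any of the known pointwise bounds for $D_R$ gives an exponent which is linear in $q-p$.

\subsection{General smooth bodies}
Let $B=(B_l)_{l\ge1}$ be a non-decreasing sequence with $B_l\ge e^{l^2}$. Denote by $\mathcal C(B)$ the class of smooth convex bodies for which $[H]_l\le(C_0B_l)^l$ for some $C_0$ and all $l\ge 1$. Every smooth convex body belongs to such a class. Put
\[
L_B(R)=\min_{l\ge1}\Big(\log B_l+\frac{\log R}{l}\Big).
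\]
Directly from the definition, $L_B(R)\ge(\log R)^{2/3}$ and $L_B(R)=o(\log R)$. The next theorem identifies $L_B$ as the extremal order of the critical moment in $\mathcal C(B)$.

\begin{theorem}\label{thm:classes}
Let $B$ be as above.
\begin{enumerate}
\item[(i)] Every $K\in\mathcal C(B)$ satisfies $M_K(R)\lesssim L_B(R)$ for all $R\ge3$.
\item[(ii)] There exists $K\in\mathcal C(B)$ with $\limsup_{R\to\infty}M_K(R)/L_B(R)>0$.
\end{enumerate}
\end{theorem}

For $B_l=e^{l^2}$ we have $L_B(R)\asymp(\log R)^{2/3}$. Hence the exponent $2/3$ in Theorem~\ref{thm:analytic} is best possible under the hypothesis of that theorem. Letting $B$ vary, we obtain the following.

\begin{corollary}\label{cor:smooth}
Every smooth convex body satisfies $M_K(R)=o(\log R)$. On the other hand, if $\varphi:[3,\infty)\to(0,\infty)$ is continuous and $\varphi(R)=o(\log R)$, then some smooth convex body satisfies $\limsup_{R\to\infty}M_K(R)/\varphi(R)=\infty$.
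\end{corollary}

\subsection{The slowest possible growth}
Whether the logarithm can be removed altogether depends on the dimension. We call $K$ \emph{exceptional} if $d\equiv1\pmod4$ and $K$ has a centre of symmetry.

\begin{theorem}\label{thm:slow}\leavevmode
\begin{enumerate}
\item[(i)] If the smooth convex body $K$ is not exceptional, then
\[
\limsup_{R\to\infty}\frac{M_K(R)}{\log\log R}>0 .
\]
\item[(ii)] For every $d\ge2$ there is a smooth convex body with $M_K(R)\lesssim\log\log R$ for $R\ge3$.
\item[(iii)] If $d\equiv1\pmod4$, there is a smooth convex body with $\sup_{R\ge1}M_K(R)<\infty$.
\end{enumerate}
\end{theorem}

For the disc, the maximal order of $M_K(R)$ therefore lies between $\log\log R$ and $(\log R)^{2/3}$. We expect the former to be the truth, but we do not determine the exact order for this particular body.

\subsection{The proofs and the work of Vinogradov and Korobov}
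The bound \eqref{eq:huxley} charges a constant to each of about $\log R$ dyadic shells of frequencies. We show that most shells contribute much less. For this we use the method by which Vinogradov and Korobov proved $\zeta(1+it)=O((\log t)^{2/3})$; see \cite[Chapter~VI]{karatsuba} or \cite[Section~8.5]{ik}. The bilinear estimate in Claim~\ref{claim:bilinear} is their argument, and the shape of Theorem~\ref{thm:analytic} is that of Richert's bound \cite{richert} for $\zeta$.

The method needs lower bounds for many derivatives of the phase at once, and along a fixed direction the higher derivatives of a support function may vanish. Our main observation (Claim~\ref{claim:derivatives}) is that along an \emph{almost radial} direction all of them are governed by the curvature. This works until the scale at which the smoothness class allows one to prescribe the phases freely, which is why the two halves of Theorem~\ref{thm:classes} match.

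The use of Dirichlet's theorem to align phases, as in Theorem~\ref{thm:slow}(i), goes back to Hardy \cite{hardy}. Lower bounds for shifted balls are discussed in \cite{bcgt}. The special role of the dimensions $d\equiv1\pmod 4$ was found by Parnovski and Sobolev \cite{ps} for the mean square discrepancy of the ball; see also \cite{kss}. Moments with an additional average over $R$ are studied in \cite{cgg}. No such average is taken here.

\section{Moments and exponential sums}\label{sec:reduction}

We write $e(y)=\exp(2\pi iy)$ and $\widehat f(\xi)=\int f(y)e(-\inner{y}{\xi})\,{\rm d}y$. Put
\[
\alpha=\frac{d-1}2,\qquad G_R=R^{-\alpha}D_R ,
\]
so that $p=2+1/\alpha$ and $M_K(R)=\|G_R\|_p^p$.

The function $D_R$ has mean zero, and its Fourier coefficient at $m\ne0$ is $R^d\,\widehat{\mathbf 1_K}(Rm)$. The stationary phase expansion of $\widehat{\mathbf 1_K}$ (see \cite[Corollary~7.7.15]{hormander}) gives, for $R\ge1$ and $m\neq 0$,
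\begin{equation}\label{eq:coefficients}
\widehat{G_R}(m)=\frac{\omega A(m)e(-RH(m))+\overline\omega A(-m)e(RH(-m))}{|m|^{\alpha+1}}+O\Big(\frac1{R|m|^{\alpha+2}}\Big).
\end{equation}
Here $\omega=e((d+1)/8)$ and $A(\xi)=(2\pi)^{-1}\kappa(\xi)^{-1/2}$, where $\kappa(\xi)$ is the Gaussian curvature of $\partial K$ at the point with outer normal $\xi/|\xi|$.

For $N,R>0$ let $\Sigma(N)=\{m\in\bZ^d:N\le|m|<2N\}$ and
\[
\sigma(N,R)=N^{-d}\sup_x\Big|\sum_{m\in\Sigma(N)}e\big(\inner mx-RH(m)\big)\Big| .
\]
Trivially $\sigma(N,R)\lesssim1$.

\begin{lemma}\label{lem:levels}
Let $p\le q\le p+1$ and let $f=\sum_{j\ge0}f_j$, where $f_j$ has Fourier support in $\Sigma(2^j)$. If $\|f_j\|_2^2\lesssim2^{-j}$ and $\|f_j\|_\infty\le2^{j\alpha}\delta_j$, then
\[
\|f\|_q^q\lesssim\sum_{j\ge0}2^{j\alpha(q-p)}\delta_j^{\,q-2}.
\]
\end{lemma}

\begin{proof}
Let $S_J=\sum_{j\le J}\|f_j\|_\infty$, with $S_{-1}=0$. Suppose that $2S_{J-1}\le\lambda<2S_J$. Then $|f|>\lambda$ implies $|\sum_{j\ge J}f_j|>\lambda/2$. By orthogonality and Chebyshev's inequality, this happens on a set of measure $\lesssim2^{-J}\lambda^{-2}$. Integrating against $q\lambda^{q-1}{\rm d}\lambda$, we get
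\[
\|f\|_q^q\lesssim\sum_{J\ge0}2^{-J}S_J^{\,q-2}.
\]
Since $S_J\lesssim\max_{j\le J}(1+J-j)^2\|f_j\|_\infty$, the right-hand side is $\lesssim\sum_j2^{-j}\|f_j\|_\infty^{q-2}$. Finally, $\alpha(q-2)-1=\alpha(q-p)$.
\end{proof}

The amplitude in \eqref{eq:coefficients} can be removed on each shell. Choose $a\in C_c^\infty(\bR^d)$ equal to $A(\xi)|\xi|^{-\alpha-1}$ for $1\le|\xi|\le2$, and write $a(m/N)=\int\widehat a(y)e(\inner{m}{y/N})\,{\rm d}y$. Then, for any coefficients $z(m)$,
\begin{equation}\label{eq:weights}
\sup_x\Big|\sum_{m\in\Sigma(N)}\frac{A(m)}{|m|^{\alpha+1}}z(m)e(\inner mx)\Big|
\le\|\widehat a\|_1\,N^{\alpha-d}\sup_x\Big|\sum_{m\in\Sigma(N)}z(m)e(\inner mx)\Big| .
\end{equation}

\begin{corollary}\label{cor:reduction}
Let $R\ge1$ and $p\le q\le p+1/(2d^2)$. The error terms in \eqref{eq:coefficients} are the Fourier coefficients of a function with $L^q$ norm $O(1)$, and
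\[
\|G_R\|_q^q\lesssim1+\sum_{j\ge0}2^{j\alpha(q-p)}\sigma(2^j,R)^{q-2}.
\]
\end{corollary}

\begin{proof}
Lemma~\ref{lem:levels} applies to the error terms with $\delta_j\lesssim2^{-j}$. The resulting series converges because $\alpha(q-p)\le1/(2\alpha)\le(q-2)/2$. The main terms are the coefficients of $2\operatorname{Re}(\omega f)$, where $\widehat f(m)=A(m)|m|^{-\alpha-1}e(-RH(m))$. By \eqref{eq:weights}, the lemma applies to $f$ with $\delta_j\lesssim\sigma(2^j,R)$.
\end{proof}

\section{Upper bounds for the moments}\label{sec:upper}

Theorem~\ref{thm:analytic} and Theorem~\ref{thm:classes}(i) both follow from one estimate.

\begin{proposition}\label{prop:sum}
Let $K\in\mathcal C(B)$. There are an absolute constant $c>0$ and a constant $C_1=C_1(K,B)$ such that
\begin{equation}\label{eq:sum}
\sigma(N,R)\lesssim\exp\Big(-c\,\frac{(\log N)^3}{(\log RN)^2}\Big)
\end{equation}
whenever $R\ge3$ and $\log N\ge C_1L_B(R)$.
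\end{proposition}

We deduce the two theorems before proving the proposition.

\begin{proof}[Proof of Theorem~\ref{thm:classes}(i)]
Put $T=\log R$ and apply Corollary~\ref{cor:reduction} with $q=p$. Use the trivial bound for the $O(L_B(R))$ shells not covered by Proposition~\ref{prop:sum}. For some $c_1=c_1(d)>0$ we obtain
\[
M_K(R)\lesssim L_B(R)+\sum_{j\ge0}\exp\Big(-\frac{c_1j^3}{(j+T)^2}\Big)\lesssim L_B(R)+T^{2/3}\lesssim L_B(R).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Here $B_l=e^{l^2}$, so $L_B(R)\lesssim T^{2/3}$, where $T=\log R$. For $0\le\log N<C_1L_B(R)$ the right-hand side of \eqref{eq:sum} is bounded below. Hence \eqref{eq:sum} holds for all $N\ge1$. With $\eta=q-p$, Corollary~\ref{cor:reduction} gives
\[
\|G_R\|_q^q\lesssim\sum_{j\ge0}\exp\Big(\alpha\eta j-\frac{c_1j^3}{(j+T)^2}\Big).
\]
If $\eta\le c_1/(8\alpha)$, the terms with $j\ge T$ sum to $O(1)$. For $j<T$ the exponent is at most
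\[
\alpha\eta j-\frac{c_1j^3}{4T^2}\le C\eta^{3/2}T-\frac{c_1j^3}{8T^2}.
\]
These terms therefore sum to $O(R^{C\eta^{3/2}}T^{2/3})$.
\end{proof}

\subsection{Shifts in an almost radial direction}
We turn to Proposition~\ref{prop:sum}. Since $L_B\ge1$, taking $C_1$ large makes $N$ as large as we need. Set
\[
\eps=N^{-1/100},\qquad Y=\eps^2N,\qquad P=\lfloor Y^{1/3}\rfloor,\qquad r=\frac{\log RY}{\log P},\qquad n=\lceil2r\rceil .
\]
Then $r\ge3$ and
\begin{equation}\label{eq:n}
n+1\le9\,\frac{\log RN}{\log N}.
\end{equation}

We first bound the derivatives that will occur. If $N\ge R$, then $B_{n+1}\le B_{18}$. If $N<R$, let $l_0$ attain the minimum defining $L_B(R)$. Then
\[
l_0\ge\frac{\log R}{L_B(R)}\ge C_1\frac{\log R}{\log N}\ge n+1
\]
once $C_1\ge18$, so $B_{n+1}\le B_{l_0}\le N^{1/C_1}$. In both cases, for $C_1$ large and $\Lambda=N^{1/1000}$, we have
\begin{equation}\label{eq:Lambda}
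n\le B_{n+1}\le\Lambda,\qquad [H]_l\le\Lambda^l\quad(1\le l\le n+1).
\end{equation}

Partition $\bZ^d$ into cubes of side $\lfloor\eps N\rfloor$. Fix a cube $\mathcal Q\subset\Sigma(N)$ and a point $m_0\in\mathcal Q$. Let $\mathcal Q^*\subset\bR^d$ be the ball of radius $2\sqrt d\,\eps N$ about $m_0$. Take a unit vector $w$ at angle $8\sqrt d\,\eps$ from $m_0$, and let $v\in\bZ^d$ be a lattice point nearest to $\eps^{-2}w$. Then $|v|\asymp\eps^{-2}$, and the angle between $v$ and every $\xi\in\mathcal Q^*$ is $\asymp\eps$.

\begin{claim}\label{claim:derivatives}
For $\xi\in\mathcal Q^*$ and $2\le k\le n+1$,
\[
\frac R{k!}\,|\partial_v^kH(\xi)|=e^{O(n)}P^{\,r-3k}.
\]
\end{claim}

\begin{proof}
Let $\theta=\xi/|\xi|$ and write $v=\lambda(\theta+u)$ with $u\perp\theta$. Then $\lambda\asymp\eps^{-2}$ and $|u|\asymp\eps$. Put $h(s)=H(\theta+su)$ and $t=\lambda y/|\xi|$. By homogeneity,
\[
H(\xi+yv)=|\xi|\,g(t),\qquad g(t)=(1+t)\,h\Big(\frac t{1+t}\Big).
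\]
Let $g_k$ and $h_l$ be the Taylor coefficients of $g$ and $h$ at zero. Expanding $t^l(1+t)^{1-l}$, we find that
\[
g_k=\sum_{l=2}^k(-1)^{k-l}\binom{k-2}{l-2}h_l,\qquad k\ge2 .
\]
The term $l=2$ is $\pm h_2$, and $h_2\asymp\eps^2$ because the Hessian of $H$ is positive definite on $\theta^\perp$. By \eqref{eq:Lambda} we have $|h_l|\le(\Lambda|u|)^l$. Hence the remaining terms contribute at most
\[
(\Lambda|u|)^2\big((1+\Lambda|u|)^{n}-1\big)\lesssim n\Lambda^3\eps^3\le N^{-6/1000}\eps^2 .
\]
Thus $|g_k|\asymp\eps^2$, uniformly in $2\le k\le n+1$.

Finally, $\partial_v^kH(\xi)/k!=|\xi|(\lambda/|\xi|)^kg_k$. Here $\lambda/|\xi|\asymp Y^{-1}\asymp P^{-3}$ and $R|\xi|\eps^2\asymp RY=P^r$, which gives the claim.
\end{proof}

\begin{claim}\label{claim:bilinear}
Let $\gamma_1,\dots,\gamma_n$ be real numbers with $|\gamma_k|=e^{O(n)}P^{r-3k}$ for $2\le k\le n$. Then, for an absolute constant $c_2>0$,
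\[
\Big|\sum_{a,b=1}^Pe\Big(\sum_{k=1}^n\gamma_ka^kb^k\Big)\Big|\lesssim P^{\,2-c_2/n^2}.
\]
\end{claim}

The proof of Claim~\ref{claim:bilinear} is given at the end of the section.

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
Put $\phi(\xi)=\inner\xi x-RH(\xi)$. For $0\le y\le P^2$ we have $|yv|\le N^{-1/4}\eps N$. So $m+yv\in\mathcal Q^*$ for $m\in\mathcal Q$, and
\[
\sum_{m\in\mathcal Q}e(\phi(m))=\sum_{m\in\mathcal Q}P^{-2}\sum_{a,b=1}^Pe\big(\phi(m+abv)\big)+O\big(N^{-1/4}\#\mathcal Q\big).
\]
Expand $y\mapsto\phi(m+yv)$ to order $n$. By Claim~\ref{claim:derivatives}, the coefficients satisfy the hypothesis of Claim~\ref{claim:bilinear}. By the same claim, the remainder for $0\le y\le P^2$ is at most
\[
e^{O(n)}P^{\,r-3(n+1)}P^{2(n+1)}\le e^{O(n)}P^{-n/2-1}\le P^{-1}.
\]
Hence the sum over $\mathcal Q$ is $\lesssim(P^{-c_2/n^2}+N^{-1/4})\,\#\mathcal Q$.

Only $O(\eps N^d)$ points of $\Sigma(N)$ lie in cubes not contained in $\Sigma(N)$. We conclude that $\sigma(N,R)\lesssim P^{-c_2/n^2}+N^{-1/100}$, and \eqref{eq:sum} follows from \eqref{eq:n}.
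\end{proof}

For Claim~\ref{claim:bilinear} we need the classical form of Vinogradov's mean value theorem. Let $J_{s,n}(P)$ be the number of solutions in integers $1\le a_i,a_i'\le P$ of the system
\[
a_1^k+\dots+a_s^k=a_1'^k+\dots+a_s'^k,\qquad1\le k\le n .
\]

\begin{proposition}[{\cite[Chapter~VI, Theorem~1]{karatsuba}}]\label{prop:vmvt}
If $\tau\ge1$ is an integer and $s\ge n\tau$, then
\[
J_{s,n}(P)\le(n\tau)^{6n\tau}(2n)^{4n(n+1)\tau}\,P^{\,2s-\frac12n(n+1)\left(1-(1-1/n)^\tau\right)} .
\]
\end{proposition}

\begin{proof}[Proof of Claim~\ref{claim:bilinear}]
Take $\tau=9n$ and $s=9n^2$, and write $J=J_{s,n}(P)$. Proposition~\ref{prop:vmvt} gives
\begin{equation}\label{eq:J}
J\le e^{O(n^4)}P^{\,2s-\frac12n(n+1)+n^2/8000}.
\end{equation}
For $\lambda\in\bZ^n$, let $\nu(\lambda)$ count the solutions of $\sum_{i\le s}(a_i^k-a_i'^k)=\lambda_k$, $1\le k\le n$, in the same range. Then $\sum_\lambda\nu(\lambda)=P^{2s}$ and $\nu(\lambda)\le J$. Moreover, $\nu$ is supported in the box $\mathcal B=\{\lambda:|\lambda_k|<sP^k\text{ for all }k\}$.

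Denote the double sum in the claim by $U$, and put $W(\lambda)=\sum_{a=1}^Pe(\sum_k\gamma_k\lambda_ka^k)$. H\"older's inequality in $a$ gives
\[
|U|^{2s}\le P^{2s-1}\sum_\lambda\nu(\lambda)|W(\lambda)| .
\]
Applying it again in $\lambda$ and expanding $|W|^{2s}$, we get
\begin{equation}\label{eq:holder}
|U|^{4s^2}\le P^{\,8s^2-4s}J\sum_{\lambda\in\mathcal B}|W(\lambda)|^{2s}\le P^{\,8s^2-4s}J^2\prod_{k=1}^nV_k ,
\end{equation}
where
\[
V_k=\sum_{|\mu|<sP^k}\Big|\sum_{|\lambda|<sP^k}e(\gamma_k\lambda\mu)\Big| .
\]

For every $k$ we have $V_k\le4s^2P^{2k}$. Now let $0.6r\le k\le0.9r$. Since $r\ge3$, there are at least $r/7$ such integers, and all of them satisfy $2\le k\le n$. For these $k$,
\[
sP^k|\gamma_k|\le e^{O(n)}P^{-r/5}\le\tfrac12 ,\qquad |\gamma_k|^{-1}\le e^{O(n)}P^{\,2k-r/10}.
\]
Summing the geometric series in $\lambda$, we obtain
\[
V_k\le2sP^k+|\gamma_k|^{-1}\big(1+\log(sP^k)\big)\le e^{O(n)}P^{\,2k-r/20}.
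\]
As $r\ge3n/7$, it follows that $\prod_kV_k\le e^{O(n^2)}P^{\,n(n+1)-n^2/800}$. Together with \eqref{eq:J} and \eqref{eq:holder}, this yields
\[
|U|^{4s^2}\le e^{O(n^4)}P^{\,8s^2-n^2/1000}.
\]
The claim follows because $4s^2=324n^4$.
\end{proof}

\section{Large values of the critical moment}\label{sec:lower}

Both lower bounds rest on the following fact: if the phases in \eqref{eq:coefficients} are aligned up to frequency $N$, then each dyadic shell below $N$ contributes its full share.

\begin{lemma}\label{lem:aligned}
Suppose that $K$ is not exceptional. Let $N$ be sufficiently large, let $R\ge N$, and assume that
\begin{equation}\label{eq:aligned}
\dist(RH(m),\bZ)\le1/N\qquad\text{for all }m\in\bZ^d\text{ with }0<|m|\le N .
\end{equation}
Then $M_K(R)\gtrsim\log N$.
\end{lemma}

\begin{proof}
Put $\Psi(\xi)=\omega A(\xi)+\overline\omega A(-\xi)$. Since $A>0$, this function vanishes identically only if $\omega^2=-1$ and $A$ is even. The first condition says that $d\equiv1\pmod4$. The second says that $K$ and $-K$ have the same curvature function, so they are translates by Minkowski's uniqueness theorem \cite[Section~8.1]{schneider}. Thus $\Psi\not\equiv0$.

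By \eqref{eq:coefficients} and \eqref{eq:aligned},
\[
\widehat{G_R}(m)=|m|^{-\alpha-1}\big(\Psi(m)+O(1/N)\big),\qquad0<|m|\le N .
\]
Fix a smooth radial function $\psi\ge0$, not identically zero and supported in $\frac12\le|\xi|\le1$. Let $\chi=\psi\Psi$ and $J=\lfloor\log_2N\rfloor$, and define
\[
f(x)=\sum_{j=0}^J2^{-j\alpha}\sum_{m\in\bZ^d}\chi(2^{-j}m)e(\inner mx).
\]
Since $2\alpha+1=d$, Parseval's identity gives
\[
\int_{\bT^d}G_R\overline f=\sum_{j=0}^J2^{-jd}\sum_{m\ne0}\frac{\psi(2^{-j}m)|\Psi(m)|^2}{|2^{-j}m|^{\alpha+1}}+O(J/N).
\]
The $j$-th term is a non-negative Riemann sum, which converges to a positive integral as $j\to\infty$. Hence $|\int G_R\overline f|\gtrsim J$.

By the Poisson summation formula, for $x\in[-\frac12,\frac12]^d$,
\[
\Big|\sum_m\chi(2^{-j}m)e(\inner mx)\Big|=2^{jd}\Big|\sum_{k\in\bZ^d}\widehat\chi\big(2^j(k-x)\big)\Big|\lesssim\frac{2^{jd}}{(1+2^j|x|)^{2d}} .
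\]
Summing over $j$, we get $|f(x)|\lesssim(|x|+2^{-J})^{-\alpha-1}$. The conjugate exponent satisfies $p'(\alpha+1)=d$, so $\|f\|_{p'}\lesssim J^{1/p'}$. H\"older's inequality now gives $\|G_R\|_p\gtrsim J^{1/p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}(i)]
Let $N$ be a large integer. Apply Dirichlet's theorem on simultaneous approximation to the at most $(3N)^d$ numbers $NH(m)$ with $0<|m|\le N$. It gives an integer $1\le k\le N^{(3N)^d}$ such that \eqref{eq:aligned} holds with $R=kN$. By Lemma~\ref{lem:aligned}, $M_K(R)\gtrsim\log N\gtrsim\log\log R$.
\end{proof}

\subsection{Extremal bodies in a smoothness class}
We build bodies by adding small bumps to a support function. Fix an even $\beta\in C^\infty(\bR^d)$ with $0\le\beta\le1$, equal to $1$ for $|y|\le\frac14$ and to $0$ for $|y|\ge\frac12$. We may choose it so that its derivatives of order $l$ are bounded by $(Cl^2)^l$; see \cite[Sections~1.3--1.4]{hormander}. For a unit vector $\theta$ and $0<\rho\le1$, put
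\[
\beta_{\theta,\rho}(\xi)=|\xi|\,\beta\Big(\frac{\xi/|\xi|-\theta}{\rho}\Big).
\]
The formulas of Fa\`a di Bruno and Leibniz give the crude bound
\begin{equation}\label{eq:bump}
[\beta_{\theta,\rho}]_l\le(Cl^5/\rho)^l .
\end{equation}
We also use that non-zero $m,m'\in\bZ^d$ with different directions satisfy
\begin{equation}\label{eq:separation}
\Big|\frac m{|m|}-\frac{m'}{|m'|}\Big|\ge\frac1{|m||m'|}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:classes}(ii)]
For a small $a>0$, the function $H_0(\xi)=|\xi|+a\xi_1^3/|\xi|^2$ is the support function of an analytic smooth convex body. This body has no centre of symmetry, since the odd part of $H_0$ is not linear.

Let $R_1$ be large, and put $R_{i+1}=R_i^4$ and $N_i=\exp(L_B(R_i)/4)$. Then $N_i\to\infty$ and $N_i\le R_i$. Define successively
\[
g_i=\sum_{\substack{m\text{ primitive}\\|m|\le N_i}}\frac{c_{i,m}}{|m|}\,\beta_{m/|m|,\,N_i^{-2}} .
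\]
By \eqref{eq:separation} these bumps do not overlap, and $g_i(m)=c_{i,m}$. Choose $0\le c_{i,m}<1/R_i$ so that
\[
R_i\,(H_0+g_1+\dots+g_i)(m)\in\bZ .
\]
By homogeneity, this then holds for all $m$ with $0<|m|\le N_i$.

The definition of $L_B$ gives $N_i^4\le B_lR_i^{1/l}$ for every $l$. By \eqref{eq:bump} and $B_l\ge e^{l^2}$,
\[
[g_i]_l\le R_i^{-1}(Cl^5N_i^2)^l\le R_i^{-1/2}\big(Cl^5B_l^{1/2}\big)^l\le R_i^{-1/2}(C'B_l)^l .
\]
Also $|g_i(\xi)|\le|\xi|/R_i$. Hence, for $R_1$ large, $H=H_0+\sum_ig_i$ is the support function of a body $K\in\mathcal C(B)$ with no centre of symmetry.

For $0<|m|\le N_i$ we have
\[
\dist(R_iH(m),\bZ)\le R_iN_i\sum_{k>i}R_k^{-1}\le2R_i^{-2}\le1/N_i .
\]
Lemma~\ref{lem:aligned} gives $M_K(R_i)\gtrsim\log N_i=L_B(R_i)/4$ for all large $i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
The first assertion follows from Theorem~\ref{thm:classes}(i), since $L_B(R)=o(\log R)$.

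For the second, put $\varphi_1(R)=\sqrt{\varphi(R)\log R}$. Then $\varphi_1/\varphi\to\infty$ and $\varphi_1(R)=o(\log R)$. We may therefore choose $B$ with
\[
\log B_l\ge\sup_{R\ge3}\Big(\varphi_1(R)-\frac{\log R}l\Big)
\]
for all $l$. This gives $L_B\ge\varphi_1$, and Theorem~\ref{thm:classes}(ii) applies.
\end{proof}

\section{Random convex bodies}\label{sec:random}

Let $\Theta_i$ be a maximal $2^{-i-2}$-separated subset of the unit sphere, and let $\zeta_{i,\theta}$ be independent and uniformly distributed on $[-1,1]$. Define
\[
H_*(\xi)=|\xi|+\sum_{i\ge i_0}e^{-i^2}\sum_{\theta\in\Theta_i}\zeta_{i,\theta}\big(\beta_{\theta,2^{-i}}+\beta_{-\theta,2^{-i}}\big)(\xi).
\]
For each $i$ the bumps have bounded overlap. By \eqref{eq:bump} we can fix $i_0$ so large that every realization of $H_*$ is close to $|\xi|$ in $C^2$ near the unit sphere. Then $H_*$ is the support function of a smooth convex body symmetric about the origin.

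\begin{lemma}\label{lem:random}
Let $i\ge i_0$, $N\ge2^i$ and $RN\ge e^{2i^2}$. For any deterministic coefficients with $|z(m)|\le1$,
\[
\mathbb P\bigg(\Big|\sum_{m\in\Sigma(N)}z(m)e(-RH_*(m))\Big|>C2^{-i/4}N^d\bigg)\le4\exp(-c\,2^{i/2}),
\]
where $C,c>0$ depend only on $d$.
\end{lemma}

\begin{proof}
Condition on the variables $\zeta_{k,\theta}$ with $k\ne i$. For each $m\in\Sigma(N)$, some $\zeta_{i,\theta}$ enters $RH_*(m)$ with a coefficient of at least $RNe^{-i^2}\ge e^{i^2}$. Thus each term has conditional expectation at most $e^{-i^2}$ in absolute value.

There are $O(2^{i(d-1)})$ remaining variables, and each affects $O(2^{-i(d-1)}N^d)$ terms. So the squares of the changes they can cause in the sum add up to $O(2^{-i}N^{2d})$. Apply the bounded differences inequality \cite{mcdiarmid} to the real and imaginary parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}(ii)]
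Take $H=H_*$. For a large integer $k$, put $i=\lceil4d\log_2k\rceil$. Apply Lemma~\ref{lem:random} with $N=2^j$ for $i\le j\le k$ and $z(m)=e(\inner mx)$, letting $(R,x)$ run over a grid of mesh $4^{-k}$ in $[2^{k-1},2^k]\times[0,1]^d$.

There are $e^{O(k)}$ such choices, and each fails with probability at most $4\exp(-ck^{2d})$. Moving to the nearest grid point changes each term by $O(2^{-k})$. By the Borel--Cantelli lemma, almost surely for all large $k$,
\[
\sigma(2^j,R)\lesssim k^{-d}\qquad(i\le j\le k,\ \ 2^{k-1}\le R\le2^k).
\]
Fix such a realization. For $j>k$ and $k$ large, Proposition~\ref{prop:sum} gives $\sigma(2^j,R)\lesssim2^{-cj/4}$. Since $d(p-2)=p>1$, Corollary~\ref{cor:reduction} yields
\[
M_K(R)\lesssim1+i+k\cdot k^{-p}\lesssim\log\log R .\qedhere
\]
\end{proof}

\subsection{A body with bounded critical moment}
Assume that $d\equiv1\pmod4$, so that $d\ge5$. For a symmetric body the main term of \eqref{eq:coefficients} is then a sine, and a shell with perfectly aligned phases contributes nothing. We will make the phases periodic in $R$, with nested periods. For each $R$ the low shells will then be aligned, the high shells will exhibit cancellation, and only boundedly many shells will lie in between.

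Let $\mathcal P_j$ be the set of primitive vectors in $\Sigma(2^j)$, and put $Q_j=2^{j^2}$. For $m\in\mathcal P_j$ let $U_m=U_{-m}$ be uniformly distributed on $\{0,\dots,2^j-1\}$. These variables are independent for different pairs $\pm m$, and independent of $H_*$. Starting from $H_{j_0-1}=H_*$, define for $j\ge j_0$
\[
H_j=H_{j-1}+g_j,\qquad g_j=\sum_{m\in\mathcal P_j}\frac{c_m}{|m|}\,\beta_{m/|m|,\,2^{-4j}} .
\]
By \eqref{eq:separation}, the bumps in $g_j$ do not overlap, $g_j(m)=c_m$ on $\mathcal P_j$, and $g_j$ vanishes on $\mathcal P_k$ for $k<j$. We choose $c_m$ so that
\begin{equation}\label{eq:rounding}
H_j(m)=\frac{\lfloor Q_jH_{j-1}(m)\rfloor+U_m}{Q_j},\qquad m\in\mathcal P_j .
\end{equation}
Then $|c_m|\le2^j/Q_j$. By \eqref{eq:bump}, for $j_0$ large, $H=\lim H_j$ is the support function of a smooth convex body $K$ symmetric about the origin. It agrees with $H_j$ on $\mathcal P_j$. Put
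\[
\sigma_j^*(t)=2^{-jd}\sup_x\Big|\sum_{m\in\mathcal P_j}e\big(\inner mx-tH(m)\big)\Big| .
\]

\begin{claim}\label{claim:primitive}
Almost surely, $\sigma^*_j(t)\lesssim(2^jt)^{-1/2}+j^{-d}$ for all $j\ge j_0$ and $0<t\le Q_j/2$.
\end{claim}

We first show how the claim completes the proof of the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:slow}(iii)]
Fix a realization for which the claim holds. For $R>0$ define
\[
\Phi_R(x)=\sum_{j\ge0}\sum_{m\in\mathcal P_j}\frac{A(m)}{|m|^{\alpha+1}}\sin\big(2\pi RH(m)\big)\,e(\inner mx).
\]
Since $\omega=\pm i$ and both $A$ and $H$ are even, the main terms in \eqref{eq:coefficients} are the Fourier coefficients of
\[
\pm2\sum_{a\ge1}a^{-\alpha-1}\Phi_{aR}(ax).
\]
The error terms are handled by Corollary~\ref{cor:reduction}, and $x\mapsto ax$ preserves the measure on $\bT^d$. It therefore suffices to bound $\|\Phi_R\|_p$ uniformly in $R$.

Let $t_j=\dist(R,Q_j\bZ)$ and $u_j=2^jt_j$. By \eqref{eq:rounding}, for $j\ge j_0$ and $m\in\mathcal P_j$,
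\[
\sin\big(2\pi RH(m)\big)=\pm\sin\big(2\pi t_jH(m)\big)=O(u_j),
\]
with a sign that does not depend on $m$. Combining this with Claim~\ref{claim:primitive} and \eqref{eq:weights}, we see that Lemma~\ref{lem:levels} applies to $\Phi_R$ with
\[
\delta_j\lesssim\min\big(u_j,u_j^{-1/2}\big)+j^{-d}\quad(j\ge j_0),\qquad\delta_j\lesssim1\quad(j<j_0).
\]
Because $Q_j$ divides $Q_{j+1}$, we have $t_{j+1}\ge t_j$, and hence $u_{j+1}\ge2u_j$. Thus $\sum_j\min(u_j,u_j^{-1/2})^{p-2}$ is dominated by two geometric series, independently of $R$. Also $\sum_jj^{-d(p-2)}=\sum_jj^{-p}<\infty$. So $\|\Phi_R\|_p\lesssim1$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:primitive}]
Write $N=2^j$. We may assume that $j$ is large.

\emph{The range $t\le1$.} Split a shell $\Sigma(N')$ according to a coordinate of largest absolute value, and sum along any other coordinate axis. On each of the resulting $O(N'^{\,d-1})$ segments, the second derivative of $t'H$ is $\asymp t'/N'$. Van der Corput's second derivative test \cite[Theorem~5.9]{titchmarsh} gives
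\[
\sigma(N',t')\lesssim(t'/N')^{1/2}+(t'N')^{-1/2}\qquad(N',t'>0).
\]
By M\"obius inversion,
\[
\sigma_j^*(t)\le\sum_{a\ge1}a^{-d}\sigma(N/a,at)\lesssim(t/N)^{1/2}+(tN)^{-1/2}.
\]
For $t\le1$ this is $\lesssim(tN)^{-1/2}$.

\emph{The range $t\ge1$, before the last rounding.} We show that almost surely
\begin{equation}\label{eq:before}
\sup_{1\le t\le Q_j}\ \sup_x\Big|\sum_{m\in\mathcal P_j}e\big(\inner mx-tH_{j-1}(m)\big)\Big|\lesssim j^{-d}N^d .
\end{equation}
Let $h=\lceil d\log_2j\rceil$. Suppose that $m\in\mathcal P_j$ and $g_k(m)\ne0$ for some $h<k<j$. Then the direction of $m$ is within $2^{-4k}$ of the direction of some $m'\in\mathcal P_k$, and \eqref{eq:separation} forces $3k<j+2$. For a given $m'$ there are $O(2^{-4k(d-1)}N^d+N)$ such points $m$. So $H_{j-1}=H_h$ on $\mathcal P_j$ outside a set of cardinality
\[
\lesssim\sum_{h<k<(j+2)/3}2^{kd}\big(2^{-4k(d-1)}N^d+N\big)\lesssim2^{-h}N^d+N^{1+d/3}\lesssim j^{-d}N^d .
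\]
It is therefore enough to prove \eqref{eq:before} with $H_h$ in place of $H_{j-1}$.

The function $H_h-H_*$ is determined by $O(2^{hd})=O(j^{d^2})$ coefficients $c_m\in[-1,1]$. Let these coefficients, together with $t\in[1,Q_j]$ and $x\in[0,1]^d$, run over a deterministic grid of mesh $2^{-3j^2}$. The grid has $\exp(O(j^{d^2+2}))$ points, and moving to the nearest one changes each phase by $O(2^{-j})$.

At each grid point let $g$ be the corresponding candidate for $H_h-H_*$. Apply Lemma~\ref{lem:random} with
\[
R=t,\qquad z(m)=\mathbf 1_{\mathcal P_j}(m)\,e\big(\inner mx-tg(m)\big),\qquad i=\lceil4d^2\log_2j\rceil .
\]
For large $j$ we have $N\ge2^i$, $tN\ge e^{2i^2}$ and $2^{-i/4}\le j^{-d}$. Each grid point fails with probability at most $4\exp(-cj^{2d^2})$. A union bound and the Borel--Cantelli lemma give \eqref{eq:before}.

\emph{The last rounding.} Let $1\le t\le Q_j/2$ and condition on $H_{j-1}$. The number $\vartheta=\E\,e(-tU_m/Q_j)$ does not depend on $m\in\mathcal P_j$, and $|\vartheta|\le\min(1,2^{-j}Q_j/t)$. By \eqref{eq:rounding},
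\[
\E\big[e(-tH(m))\mid H_{j-1}\big]=\vartheta\,e(-tH_{j-1}(m))+O(|\vartheta|t/Q_j),
\]
and the error term is $O(2^{-j})$. In view of \eqref{eq:before}, the sum defining $\sigma_j^*(t)$ has conditional expectation $O(j^{-d}N^d)$, uniformly in $t$ and $x$.

The contributions of the different pairs $\pm m$ are conditionally independent. By the bounded differences inequality, the sum deviates from its conditional expectation by more than $j^{-d}N^d$ with probability at most $4\exp(-cj^{-2d}N^d)$. Take a union bound over the $e^{O(j^2)}$ points $(t,x)$ of a grid of mesh $2^{-3j^2}$, and apply the Borel--Cantelli lemma once more. This gives $\sigma_j^*(t)\lesssim j^{-d}$ for $1\le t\le Q_j/2$, and the claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bcgt} L.~Brandolini, L.~Colzani, G.~Gigante and G.~Travaglini, \emph{$L^p$ and Weak-$L^p$ estimates for the number of integer points in translated domains}, Math. Proc. Cambridge Philos. Soc. \textbf{159} (2015), 471--480.

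\bibitem{cgg} L.~Colzani, B.~Gariboldi and G.~Gigante, \emph{$L^p$ norms of the lattice point discrepancy}, J. Fourier Anal. Appl. \textbf{25} (2019), 2150--2195.

\bibitem{hardy} G.~H.~Hardy, \emph{On Dirichlet's divisor problem}, Proc. London Math. Soc. (2) \textbf{15} (1916), 1--25.

\bibitem{hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{huxley} M.~N.~Huxley, \emph{A fourth power discrepancy mean}, Monatsh. Math. \textbf{173} (2014), 231--238.

\bibitem{ik} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, American Mathematical Society, 2004.

\bibitem{karatsuba} A.~A.~Karatsuba, \emph{Basic Analytic Number Theory}, Springer, 1993.

\bibitem{kendall} D.~G.~Kendall, \emph{On the number of lattice points inside a random oval}, Quart. J. Math. Oxford \textbf{19} (1948), 1--26.

\bibitem{kss} S.~V.~Konyagin, M.~M.~Skriganov and A.~V.~Sobolev, \emph{On a lattice point problem arising in the spectral analysis of periodic operators}, Mathematika \textbf{50} (2003), 87--98.

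\bibitem{mcdiarmid} C.~McDiarmid, \emph{On the method of bounded differences}, in: Surveys in Combinatorics, Cambridge University Press, 1989, 148--188.

\bibitem{ps} L.~Parnovski and A.~V.~Sobolev, \emph{On the Bethe--Sommerfeld conjecture for the polyharmonic operator}, Duke Math. J. \textbf{107} (2001), 209--238.

\bibitem{richert} H.-E.~Richert, \emph{Zur Absch\"atzung der Riemannschen Zetafunktion in der N\"ahe der Vertikalen $\sigma=1$}, Math. Ann. \textbf{169} (1967), 97--101.

\bibitem{schneider} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{titchmarsh} E.~C.~Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.

\end{thebibliography}

\end{document}
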